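\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\numberwithin{equation}{section}
\subjclass[2020]{55P62, 55P50, 57P10}
\keywords{Rational homotopy, Stasheff model, string topology, connected sum}
\begin{document}
\title{Maps of punctured manifolds preserving the string bracket}
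\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a map between punctured simply-connected Poincar\'e duality spaces preserves Lazarev's string bracket and the intersection form if and only if it is, rationally, the inclusion of a connected summand. Unless the cohomology of the source is generated by one element, the condition on the form can be replaced by nonvanishing on a single spherical homology class. This gives a converse to the homotopy invariance of the bracket. We also prove the converse for all non-simply-connected closed oriented manifolds of dimension at least three.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we determine which maps of punctured manifolds preserve the string bracket. Let $M$ be an oriented simply-connected rational Poincar\'e duality space of dimension $n$ and let $\dot M$ be the complement of its top cell. Lazarev \cite[Section 5]{Laz} constructed a Lie bracket of degree $2-n$ on the reduced equivariant homology of the free loop space of $\dot M$. He showed that an orientation-preserving equivalence $M\simeq N$ gives isomorphic Lie algebras.

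We replace this sufficient condition by a necessary and sufficient one, valid for arbitrary maps. Theorem \ref{main} states that \emph{a map $f:\dot M\to\dot N$ preserves the string bracket and the intersection form if and only if $N\simeq M\#P$ rationally and $f$ is the inclusion of the first summand}. If $H^\bullet(M)$ needs at least two generators then the bracket alone suffices, provided that $f$ is nonzero on some spherical homology class. For such $M$, an equivalence $\dot M\to\dot N$ therefore preserves the bracket exactly when it extends to an orientation-preserving equivalence $M\to N$.

For homotopy equivalences of manifolds we also remove the assumption of simple connectivity. Theorem \ref{nsc} states that, \emph{for any nontrivial fundamental group and any $n\geq3$, a homotopy equivalence $\dot M\to\dot N$ preserves the bracket if and only if it preserves the rational free homotopy class of the oriented boundary sphere}. One cannot pass from maps to abstract isomorphisms: Example \ref{abstract} gives infinitely many rationally distinct $6$-manifolds with the same Lie algebra.

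Much of the later work on the string bracket concerns its invariance and its models. Homotopy invariance of the Chas--Sullivan bracket \cite{CS} of a closed manifold is proved in \cite{CKS}, algebraic and geometric brackets are compared in \cite{NW,CV}, and operations for manifolds with boundary are constructed in \cite{MT,BR}. The converse statements known to us concern surfaces. Gadgil \cite{Gad} proved that a homotopy equivalence of compact surfaces with boundary which preserves the Goldman bracket is homotopic to a homeomorphism. Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} proved a counterpart for completed free algebras. As in these papers, we exploit the fact that powers of the boundary are central. In higher dimensions the model has a differential, and the description of the centre for a free algebra \cite{CBEG} does not pass to homology.

We use two tools instead. The first is the theorem of Halperin and Lemaire \cite{HL} on the inertness of the top cell, which lets us compute leading terms of brackets. The second is a criterion for a Quillen model to be a free product, suggested by the relation between splittings of groups and of their augmentation ideals \cite{DD}. Its proof uses the Poincar\'e--Birkhoff--Witt retraction to pass from associative to Lie algebras, an idea taken from \cite{CPRW}.

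Section 2 describes the bracket in terms of Poincar\'e duality, and section 3 proves the splitting criterion. In section 4 we show how the bracket detects the attaching map of the top cell. The main theorem and the examples are in section 5. Section 6 treats arbitrary fundamental groups.

\subsection{Notation and conventions}
The ground field is $\Q$, the grading is homological and the Koszul sign rule is in force. We fix $n\geq3$ and put $q=n-2$. The tensor algebra and the free Lie algebra on $W$ are $T(W)$ and $L(W)$. Free products are denoted by $*$, augmentations by $\varepsilon$ and augmentation ideals by a subscript $+$. We write $\cH(X)=H^{S^1}_\bullet(\mathbb LX)/H_\bullet(BS^1)$, where $\mathbb LX$ is the free loop space.

Up to section 6, Poincar\'e duality spaces are simply-connected, oriented and of dimension $n$, and maps are taken in the rational homotopy category. We write $M=\dot M\cup_{\mu_M}e^n$, where the cell represents the fundamental class. Then $M\#P=(\dot M\vee\dot P)\cup_{\mu_M+\mu_P}e^n$. We call $M$ \emph{monogenic} if the algebra $H^\bullet(M)$ is generated by one element.

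\section{Poincar\'e duality and the string bracket}
\subsection{Generalities on derivations and forms}
Let $X$ be a connected pointed space. Choose an augmented dga $T$, free on generators of nonnegative degrees, with a quasi-isomorphism $T\to C_\bullet(\Omega X)$. Put $B=H(T)$ and $T_\natural=T/(\Q+[T,T])$. By \cite{Goo,FT} there is a natural isomorphism $\cH(X)\cong H(T_\natural)$. We write $\tr$ for the projection $T\to T_\natural$ and for the induced map $B\to\cH(X)$.

For a dg bimodule $E$, let $\Der(T,E)$ be the complex of derivations. Let $\Form(T,E)$ be the complex spanned by bilinear symbols $u\,\delta a$, with $u\in E$ and $a\in T$, subject to
\[u\,\delta(ab)=ua\,\delta b+(-1)^{|b|(|u|+|a|)}bu\,\delta a.\]
As a graded space it is the tensor product of $E$ with the space of generators of $T$. There are chain maps
\[\beta:\Form(T,E)\to E,\quad u\,\delta a\mapsto[u,a];\qquad \delta:T_\natural\to\Form(T,T),\quad \tr a\mapsto1\,\delta a,\]
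and $\beta\delta=0$.

\begin{defi}\label{duality}
A \emph{duality} for a class $\mu\in B_q$ is an isomorphism
\[\iota:H(\Der(T,E))\to H(\Form(T,E))\]
of degree $q$, natural for closed bimodule maps of all degrees, such that $\beta\iota(\theta)=\theta(\mu)$. For $\xi,\eta\in H(T_\natural)$ we then put $D_\xi=\iota^{-1}\delta\xi$ and $[\xi,\eta]=D_\xi(\eta)$.
\end{defi}

Note that $D_\xi(\mu)=0$. Give $T\otimes T$ the outer bimodule structure. For $a\in B$ put
\[\Theta_a=\iota^{-1}\big((1\otimes1)\,\delta a\big)\in H_{|a|-q}(\Der(T,T\otimes T)).\]
Let $j_u$ denote the bimodule map out of $T\otimes T$ which sends $1\otimes1$ to $u$. We use the same notation in homology.

\begin{lemma}\label{formal}
\begin{enumerate}
\item A class in $H(\Der(T,T\otimes T))$ is determined by its value on $\mu$. We have $\Theta_a(\mu)=\Theta_\mu(a)=1\otimes a-a\otimes1$.
\item Let $\Hom_T$ denote maps of right modules. Evaluation on $\mu$ is an isomorphism $H(\Hom_T(T_+,T))\to B_+$. Its inverse sends $a$ to $\theta_a:=(\varepsilon\otimes1)\Theta_a$.
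\item For homogeneous $a_1,\dots,a_r\in B$ we have
\[D_{\tr(a_1\cdots a_r)}=\sum_i\pm j_{u_i}\Theta_{a_i},\qquad u_i=a_{i+1}\cdots a_ra_1\cdots a_{i-1},\]
with the Koszul sign of the rotation $a_1\cdots a_r\mapsto u_ia_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\beta$ identifies $\Form(T,T\otimes T)$ with the kernel of $a\otimes b\mapsto(-1)^{|a||b|}ba$. The latter map is onto in homology, so $\beta$ is injective in homology. The inner derivation $a\mapsto1\otimes a-a\otimes1$ agrees with $\Theta_\mu$ on $\mu$, and (1) follows.

For (2) take $E=T$ with the left action through $\varepsilon$. Then $\Der(T,E)=\Hom_T(T_+,T)$, and $\beta$ identifies $\Form(T,E)$ with $T_+$. Part (3) follows from $\delta\tr(a_1\cdots a_r)=\sum\pm u_i\,\delta a_i$ and the naturality of $\iota$.
\end{proof}

In particular $j_u\Theta_\mu=[u,-]$. Thus $D_{\tr\mu^3}=3[\mu^2,-]$ is inner and $[\tr\mu^3,-]=0$.

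\begin{rem}
The operation $\Theta_a(b)$ plays the role of a double bracket with moment map $\mu$ \cite{VdB,CBEG}, and $\theta_a(b)$ that of a Fox pairing \cite{MT0}. A geometric double bracket on loop space homology was constructed by Massuyeau and Turaev \cite{MT}.
\end{rem}

\subsection{Stasheff models}
Let $M$ be a Poincar\'e duality space. By \cite{Sta} and \cite[Section 4]{Laz}, the space $\dot M$ has a minimal Quillen model $\cL=(L(W),d)$ in which $\mu=\mu_M$ is represented by a nondegenerate quadratic cycle $\omega$. Here $W$ is the desuspended reduced homology of $\dot M$ and lies in degrees $1,\dots,q-1$. We take $T=U\cL=T(W)$. Since $d$ raises word length and $W_{q+1}=0$, homologous cycles of degree $q$ have the same quadratic part.

Write $\omega=\sum w_i^*w_i$, where $\{w_i\}$ and $\{w_i^*\}$ are homogeneous bases of $W$. Define a bilinear form on $W$ by $\sum\langle w,w_i^*\rangle w_i=w$. Up to signs depending only on degrees, this is the intersection form of $\dot M$. The formula
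\[\iota(\theta)=\sum\theta(w_i^*)\,\delta w_i\]
defines a natural bijection $\Der(T,E)\to\Form(T,E)$, and $\beta\iota(\theta)=\theta(\omega)$ by the antisymmetry of $\omega$. It commutes with $d$. For $E=T\otimes T$ this follows from the injectivity of $\beta$. In general, every derivation is a sum of derivations $j_u\Theta$ with $\Theta\in\Der(T,T\otimes T)$.

Thus $\iota$ is a duality, defined on the chain level. The map $\delta$ identifies $T_\natural$ with the cyclically invariant tensors, that is, with $\ker\beta$. Hence $\xi\mapsto D_\xi$ is Kontsevich's isomorphism \cite{Kon} from $T_\natural$ to the derivations annihilating $\omega$. It takes the bracket of Definition \ref{duality} to the commutator, so this bracket is the string bracket of \cite{Laz}. The derivation $D_{\tr w}$ extends the linear form $\langle w,-\rangle$ and kills $[\cL,\cL]$.

For any $a\in T_+$ there is a unique module map $\theta_a:T_+\to T$ with $\theta_a(\omega)=a$. We have $[d,\theta_a]=\theta_{da}$ and
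\begin{equation}\label{contraction}
\theta_{aw}(w'b)=\langle w,w'\rangle\,ab\qquad(a,b\in T,\ w,w'\in W).
\end{equation}

\subsection{Maps of Stasheff models}\label{maps}
Let $N$ be a second Poincar\'e duality space; objects attached to $N$ carry a prime. Represent a map $\dot M\to\dot N$ by a dgla map $f:\cL\to\cL'$, with linear part $f_0:W\to W'$. Define $f_0^\dagger$ by $\langle f_0^\dagger w',w\rangle=\langle w',f_0w\rangle'$ and put $h=f_0^\dagger f_0$. Then
\[\langle f_0w,f_0x\rangle'=\langle hw,x\rangle=\langle w,hx\rangle,\]
so $f$ preserves the intersection form if and only if $h=1$. We also put
\[e=\theta'_{f(\omega)}:T'_+\to T'_+.\]
This is an endomorphism of dg right modules of degree zero. Its linear part $e_0$ satisfies $(e_0\otimes1)\omega'=(f_0\otimes f_0)\omega$. By antisymmetry the same holds with $1\otimes e_0$, and contracting the first factor gives $e_0=f_0f_0^\dagger$.

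Suppose that $f_0$ is injective. Identify $\cL$ with its image, so that $W$ is part of a free generating space of $\cL'$. Let $\triangleleft$ be the right action of $T'$ on itself given by $u\triangleleft a=[u,a]$ for $a\in\cL'$. A derivation $D:T\to T'$ determines a map
\[\hat D:WT'\to T',\qquad \hat D(wv)=D(w)\triangleleft v.\]
Induction on bracket length shows that $\hat D=D$ on $\cL$. Hence $D\mapsto\hat D$ commutes with the differentials.

\begin{lemma}\label{compare}
If $f_0$ is injective, then $e(T'_+)\subset WT'$, and $D'_\xi=\hat D_\xi\circ e$ on $\cL'$ for all $\xi\in T_\natural$.
\end{lemma}
\begin{proof}
Write $w_i=\sum_jc_{ij}w'_j$ with $c_{ij}\in T'$. From $e(\omega')=\omega$ we get $e(w_j'^*)=\sum_iw_i^*c_{ij}$. The identity
\[u\,\delta[a,b]=[u,a]\,\delta b-(-1)^{|a||b|}[u,b]\,\delta a\]
and induction on bracket length give $u\,\delta w_i=\sum_j(u\triangleleft c_{ij})\,\delta w'_j$. Therefore
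\[\delta\xi=\sum_iD_\xi(w_i^*)\,\delta w_i=\sum_j\hat D_\xi e(w_j'^*)\,\delta w_j'.\]
So the module maps $\hat D'_\xi$ and $\hat D_\xi e$ agree on generators, and hence everywhere.
\end{proof}

We will need the homotopy invariance of \cite{Laz} in the following precise form.

\begin{cor}\label{invariance}
An equivalence $f:\dot M\to\dot N$ with $f_*\mu=\mu'$ preserves the string bracket and the intersection form.
\end{cor}
\begin{proof}
The map $f$ is an isomorphism of minimal models and $\omega-\omega'=dc$ for some $c$. Hence $e-1=[d,\theta'_c]$. It follows that $e_0=1$ and so $h=1$. For a cycle $\xi$ we get $\hat D'_\xi-\hat D_\xi=\pm[d,\hat D_\xi\theta'_c]$. The module map $\hat D_\xi\theta'_c$ is $\hat D$ for the derivation $D$ with the same values on generators. Thus $D'_\xi$ and $D_\xi$ are homologous.
\end{proof}

\section{Free product decompositions of Quillen models}

\begin{prop}\label{split}
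Let $\cL'=(L(V),d)$ be a minimal dgla with $V$ finite-dimensional and positively graded. Let $\varphi$ be a degree zero endomorphism of the dg right $T(V)$-module $T(V)_+$. Suppose that its linear part is a projection, with image $V_1$ and kernel $V_2$.

Then $\cL'=\cL_1*\cL_2$ for sub-dglas $\cL_i=L(U_i)$, where $U_i$ projects isomorphically onto $V_i$. If a sub-dgla $\cL_1$ of this form is given in advance, it can be retained. Moreover, every cycle $\nu\in\cL'$ for which $\varphi(\nu)$ is a boundary is homologous to a cycle in $\cL_2$.
\end{prop}
\begin{proof}
First consider any free product of dglas $\cL_1*\cL_2$ with $\cL_i=L(U_i)$. Let $R$ be its enveloping algebra and $K$ the kernel of its projection onto $\cL_2$. By the Poincar\'e--Birkhoff--Witt theorem, $UK\to R/U_2R$ is an isomorphism of complexes. Under it, right multiplication by $u\in U_2$ corresponds to $[-,u]$. Symmetrization provides a retraction $UK\to K$ which commutes with all derivations of $K$. We obtain a chain map $\rho:R\to K$ such that
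\[\rho|_K=1,\qquad\rho(U_2R)=0,\qquad\rho(ru)=[\rho(r),u]\quad(r\in R,\ u\in U_2).\]
It preserves word length and is compatible with enlarging $U_1$ and $U_2$.

We construct $U_1$ and $U_2$ by induction on degree, subject to
\[dU_i\subset L(U_i),\qquad\rho\varphi(U_2)=0.\]
If $\cL_1$ is not prescribed, we also impose the condition obtained from the second one by exchanging the indices and replacing $\varphi$ by $1-\varphi$.

Suppose this is done in degrees $<k$, and let $\cL_i,R,K,\rho$ refer to the generators of those degrees. The map $\varphi$ preserves $R_+$. Modulo longer words it fixes words beginning in $U_1$ and kills words beginning in $U_2$. Hence $\psi=\rho\varphi|_K$ differs from the identity by a map raising word length, and so it is an automorphism of the complex $K$. Also $\rho\varphi(\cL_2)=0$, because
\[\rho\varphi(u_0u_1\cdots u_r)=[\cdots[\rho\varphi(u_0),u_1],\dots,u_r]=0\qquad(u_i\in U_2).\]

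Let $y$ be a basis vector of $V_2$ of degree $k$, and write $dy=a+b$ with $a\in K$ and $b\in\cL_2$. The element $\varphi(y)$ is decomposable, so it lies in $R$. Put $c=\psi^{-1}\rho\varphi(y)\in K$. Then $c$ is decomposable and
\[dc=\psi^{-1}\rho\varphi(a+b)=a.\]
The generator $y-c$ therefore satisfies $d(y-c)\in\cL_2$ and $\rho\varphi(y-c)=0$. The generators of $U_1$ in degree $k$ are either prescribed or obtained symmetrically. This completes the induction.

Finally, let $K$, $\rho$ and $\psi$ refer to all the generators, and write $\nu=a+b$ with $a\in K$ and $b\in\cL_2$. Then $a=\psi^{-1}\rho\varphi(\nu)$ is a boundary.
\end{proof}

\section{The string bracket and the top cell}
\subsection{Inert attaching maps}\label{inertsec}
Let $T$ carry a duality for $\mu$. Let $T'=T*T''$ be a free product of augmented dgas as in section 2; we allow $T''=\Q$. Then $B'=H(T')=B*B''$. Let $J\subset B'$ be the ideal generated by $\mu$. Put $A=B'/J$ and $A\langle t\rangle=A*T(t)$, where $|t|=q$. Consider the following conditions.
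\begin{itemize}
\item[(I)] The surjection $A\langle t\rangle\to\gr_JB'$ sending $t$ to $\mu$ is an isomorphism.
\item[(II)] For each finite-dimensional graded subspace $F\subset A$ there is a homogeneous $x\in B$ of even degree whose image in $A$ is not a left or right zero divisor and satisfies $(xF+Fx)\cap F=0$.
\end{itemize}

\begin{lemma}\label{inert}
Both conditions hold if $T$ comes from a Stasheff model of a non-monogenic $M$ and $T''$ has finitely many generators, all of positive degree.
\end{lemma}
\begin{proof}
By \cite[Theorems 3.3 and 5.1]{HL}, the map $\pi_\bullet(\Omega\dot M)\otimes\Q\to\pi_\bullet(\Omega M)\otimes\Q$ is onto. Its kernel is a free Lie algebra whose indecomposables form a free $H_\bullet(\Omega M)$-module on $\mu$. Thus $A=H_\bullet(\Omega M)*B''$. When $T''=\Q$ the Poincar\'e series satisfy $P_{B'}^{-1}=P_A^{-1}-z^q$. This identity persists for general $T''$, because $P^{-1}-1$ is additive under free products. It says that $B'$ and $A\langle t\rangle$ have the same Poincar\'e series, which proves (I).

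Since $H^\bullet(M)$ is finite-dimensional and nontrivial, the minimal Sullivan model of $M$ has an odd generator. So $H_\bullet(\Omega M)$ has a nonzero primitive element of positive even degree. It is not a zero divisor in $H_\bullet(\Omega M)$, over which $A$ is free on either side. A high power of a lift of this element satisfies (II).
\end{proof}

Assume (I) and (II) for the rest of this subsection. For $c\in J^r$, let $\bar c\in A\langle t\rangle$ be its class modulo $J^{r+1}$. Cyclic words in $A\langle t\rangle$ with $r\geq1$ letters $t$ form the coinvariants of $A^{\otimes r}$ under signed rotations, where $a_1\otimes\dots\otimes a_r$ stands for $a_1t\cdots a_rt$. With $x$ and $F$ as in (II),
\begin{equation}\label{marker}
(xF+Fx)\otimes F^{\otimes(r-1)}\ \text{ embeds in the space of cyclic words},
\end{equation}
because the sum of the $r$ rotations of this subspace is direct.

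Let $\partial_t$ be the cyclic derivative: rotate each occurrence of $t$ in turn to the end of the word, delete it, and sum. The cyclic word of $(\partial_t\bar c)t$ is $r$ times that of $\bar c$.

We have $\Form(T',E)=\Form(T,E)\oplus\Form(T'',E)$, naturally in the $T'$-bimodule $E$. Projecting onto the first summand before applying $\iota^{-1}$, we define $D_\xi\in H(\Der(T,T'))$ for all $\xi\in H(T'_\natural)$, and $\Theta_a\in H(\Der(T,T'\otimes T'))$ for all $a\in B'$. Lemma \ref{formal}(3) remains valid, with the same proof.

\begin{lemma}\label{leading}
Let $c\in J^r$, $r\geq2$.
\begin{enumerate}
\item For $b\in B$ the element $D_{\tr c}(b)$ lies in $J^{r-1}$, and its class modulo $J^r$ is $[\partial_t\bar c,b]$.
\item If $\tr c=0$ in $H(T'_\natural)$, then the cyclic word of $\bar c$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{formal}(3) to a product $a_0\mu a_1\cdots\mu a_r$. The terms belonging to the $a_i$ take values in $J^r$. The other terms have the form $\pm j_u\Theta_\mu=\pm[u,-]$. This gives (1).

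If $\tr c=0$, then by (1) the element $u=\partial_t\bar c\in A^{\otimes r}$ commutes with the image of $B$ in $A$. Choose $F$ with $u\in F^{\otimes r}$, and $x$ as in (II). The first tensor factor of $xu$ lies in $xF$. Since $r\geq2$, that of $ux$ lies in $F$. So $xu=0$ and $u=0$, which proves (2).
\end{proof}

\begin{prop}\label{detect}
Suppose in addition that $T'$ carries a duality for a class $\mu'$, and that $H(T_\natural)\to H(T'_\natural)$ preserves the brackets. Then $\theta'_\mu(\mu)\in J$.
\end{prop}
\begin{proof}
Let $z=\sum z'\otimes z''\in A\otimes A$ be the image of $\Theta'_\mu(\mu)$. It suffices to show that $z=0$. Choose $F$ containing $1$ and all the $z'$ and $z''$, and choose $x$ as in (II). Since $[\tr\mu^3,-]=0$ on $H(T_\natural)$, we have
\[0=[\tr\mu^3,\tr(x\mu^2)]'=3\tr\big(j_{\mu^2}\Theta'_\mu(x\mu^2)\big).\]
The element under the last trace lies in $J^3$. Its class modulo $J^4$ is $\sum(xz't^2z''t+xtz't^2z'')$. Lemma \ref{leading}(2) and (\ref{marker}) give
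\[\sum xz'\otimes1\otimes z''+\sum\pm z''x\otimes z'\otimes1=0\quad\text{in }A^{\otimes3}.\]
Reducing the third factor modulo $\Q$, we find that $z=z_1\otimes1$. Reducing the second factor, we find that $z_1\in\Q$. As $z$ has degree $q>0$, it vanishes.
\end{proof}

\subsection{Truncated polynomial cohomology}
In the monogenic case (I) fails and we need another argument. Sorting cyclic words by their maximal subwords from $T_+$ and $T''_+$, which we call \emph{syllables}, gives
\begin{equation}\label{syllables}
H\big((T*T'')_\natural\big)=H(T_\natural)\oplus H(T''_\natural)\oplus\bigoplus_{r\geq1}\big((B_+\otimes B''_+)^{\otimes r}\big)_{\Z/r}.
\end{equation}

\begin{prop}\label{mono}
In the notation of subsection \ref{maps}, let $M$ be monogenic and let $f$ be the inclusion of a free factor, $\cL'=\cL*\cL''$. If $f$ preserves the string bracket and the intersection form, then $e(\omega)$ is homologous to $\omega$.
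\end{prop}
\begin{proof}
If $W=0$ there is nothing to prove. Otherwise $H^\bullet(\dot M)=\Q[a]/(a^s)$ with $|a|$ even and $s\geq2$. Thus $q$ is even, and $W$ lies in odd degrees and has dimension at most one in each. Let $x$ be the lowest generator; then $x^*$ is the highest one. The Sullivan model of $\dot M$ has two generators, so $H(\cL)$ has basis $x,\mu$. Hence $B$ has basis $\mu^k,x\mu^k$, $k\geq0$.

\emph{Step 1: a test class.} We construct a derivation $D$ of $\cL$ with $[d,D]=0$ and $Dx=\omega$, one generator at a time. The obstructions are homology classes of odd degree greater than $|x|$, so they vanish. For the same reason $D\omega=dc$ for some $c\in\cL$. Being decomposable, $c$ has the form $\sum[c_i,w_i]=D_1(\omega)$ for a derivation $D_1$. Then $D-[d,D_1]$ annihilates $\omega$. So it equals $D_\xi$ for a cycle $\xi\in T_\natural$, and $D_\xi(x)=\mu$ in homology.

\emph{Step 2: the class of $e(\omega)$.} Let $Z\subset T'$ be the subcomplex spanned by the words which begin and end with a generator of $\cL''$. Then $T'=T\oplus(T\otimes Z\otimes T)$. By Lemma \ref{compare}, the cycle $g=e(\omega)$ lies in the complex
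\[WT'W=T_+^2\oplus(T_+\otimes Z\otimes T_+).\]
It has the same quadratic part as $\omega$, since $h=1$. It is therefore homologous in this complex to $\omega+xvx$, for a cycle $v\in Z$ of even degree $q-2|x|$. We must show that $v=0$ in homology.

Let $S$ be the antipode of $T'$. Since $q$ is even, (\ref{contraction}) and the graded antisymmetry of the form give $S(\theta'_a(b))=-\theta'_{Sb}(Sa)$ whenever $|a|=|b|=q$. As $S\omega=-\omega$, it follows that $Sg=-g$. Now $S(xvx)=-xS(v)x$, so $Sv=v$ in $H(Z)$.

\emph{Step 3: the bracket $[\xi,\xi]'$.} Let $\theta:T\to T\otimes Z\otimes T$ be the second component of $D'_\xi|_T$. Since $[\xi,\xi]'$ lies in $H(T_\natural)$, the class of $\theta(\xi)$ in $H(T'_\natural)$ is zero. By Lemma \ref{compare}, $D'_\xi(\omega)=\hat D_\xi(g)$, and this is homologous to $[u,x]$ with $u=\omega\triangleleft v$.

Consider the derivation which sends $x^*$ to $u$ and the other generators to zero. It is a cycle, because $x^*$ does not occur in $dW$, and it takes $\omega$ to $[u,x]$. The bimodule $T\otimes Z\otimes T$ is homotopy equivalent to a sum of shifts of $T\otimes T$. So this derivation is homologous to $\theta$, by Lemma \ref{formal}(1). Evaluating it on $\delta\xi=\sum D_\xi(w_i^*)\,\delta w_i$, we see that $\theta(\xi)$ is homologous to a nonzero multiple of $\tr(D_\xi(x)u)$. Hence
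\[\sum\tr\big(\mu\,S(v')\,\mu\,v''\big)=0,\]
where $\sum v'\otimes v''$ is the coproduct of $v$ in $B'$.

In (\ref{syllables}), take the component having a syllable of degree exactly $2q$. Terms with $v'$ and $v''$ both of positive degree do not contribute. Indeed, $|v|<q$, so in such a term a syllable containing at most one copy of $\mu$ has degree $<2q$, while a syllable containing both has degree $>2q$. The remaining two terms give $\tr(\mu^2(v+Sv))=2\tr(\mu^2v)=0$. The syllable $\mu^2$ marks a starting point in each of these cyclic words, so $v=0$.
\end{proof}

\section{Maps preserving the string bracket}
Let $\Sigma\subset W$ be the space of spherical homology classes, that is, of linear parts of cycles in $\cL$. We use the following consequence of the relative Hurewicz theorem. If a map of simply-connected rational spaces is onto in homology, then the lowest nonzero homogeneous component of its kernel consists of spherical classes.

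\begin{lemma}\label{two}
If $M$ is not monogenic then $\dim\Sigma\geq2$.
\end{lemma}
\begin{proof}
Let $a$ be a nonzero cohomology class of lowest positive degree. Let $Y$ be the rational space whose cohomology is the subalgebra generated by $a$. Its Sullivan model has the generator $a$ and, if $|a|$ is even, one more generator killing a power of $a$. So the inclusion of the subalgebra is realized by a map $M\to Y$. This map is onto in homology but not injective, so it kills a nonzero spherical class. A class of lowest degree on which $a$ is nonzero is also spherical and is not killed. The fundamental class is not spherical, since it pairs nontrivially with a product. So both classes come from $\dot M$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ and $N$ be oriented simply-connected rational Poincar\'e duality spaces of dimension $n$. For a map $f:\dot M\to\dot N$ the following conditions are equivalent.
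\begin{enumerate}
\item There are a Poincar\'e duality space $P$ and an equivalence $\dot M\vee\dot P\to\dot N$ which extends $f$ and takes $\mu_M+\mu_P$ to $\mu_N$. In other words, $f$ is the inclusion of the first summand in an oriented decomposition $N\simeq M\#P$.
\item The map $f_*:\cH(\dot M)\to\cH(\dot N)$ preserves the string bracket, and $f$ preserves the intersection form.
\end{enumerate}
If $M$ is not monogenic, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] The map $f_*$ preserves the string bracket, and $f$ is nonzero on some spherical homology class.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). The free product of Stasheff models of $\dot M$ and $\dot P$, with the sum of their quadratic cycles, is a Stasheff model for $M\#P$. The inclusion of the first factor preserves the form and the bracket on the chain level. Now apply Corollary \ref{invariance}.

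(2)$\Rightarrow$(1). Since $h=1$, the map $f_0$ is injective and $e_0$ is a projection onto its image. Proposition \ref{split} with $\varphi=e$ gives $\cL'=\cL*\cL''$.

We claim that $e(\omega)$ is homologous to $\omega$. For monogenic $M$ this is Proposition \ref{mono}. Otherwise Lemma \ref{inert} and Proposition \ref{detect} show that the class of $e(\omega)$ lies in $J_q=\Q\mu$. Comparing quadratic parts, we see that it equals $\mu$.

Thus $e(\omega'-\omega)=\omega-e(\omega)$ is a boundary. By the last assertion of Proposition \ref{split}, $\omega'$ is homologous to $\omega+\omega''$ for a cycle $\omega''\in\cL''$. The quadratic part of $\omega''$ is $((1-e_0)\otimes1)\omega'$. Its rank is $\dim\ker e_0$, the number of generators of $\cL''$, so it is nondegenerate. Attaching an $n$-cell along $\omega''$ to the space with model $\cL''$ therefore gives a Poincar\'e duality space $P$, and (1) holds.

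Now let $M$ be non-monogenic. The implication (2)$\Rightarrow$(3) is clear, since $f_0$ is injective. We prove (3)$\Rightarrow$(2) in three steps.

\emph{Step 1: $h$ is the identity on $\Sigma$.} Let $w\in W$ and $x,y\in\Sigma$ be homogeneous, and let $\tilde x,\tilde y\in\cL$ be cycles with linear parts $x,y$. Then
\[[\tr w,\tr(\tilde x\tilde y)]=\tr\big(\langle w,x\rangle y\pm\langle w,y\rangle x\big),\]
with a sign depending only on degrees, and likewise for $N$. By minimality $\tr$ embeds $W'$ in $\cH(\dot N)$. Preservation of the bracket therefore gives
\begin{equation}\label{spherical}
\langle w,(1-h)x\rangle f_0y\pm\langle w,(1-h)y\rangle f_0x=0.
\end{equation}
Suppose that $hx\neq x$, and choose $w$ with $\langle w,(1-h)x\rangle=1$. By Lemma \ref{two} there is a nonzero homogeneous $y\in\Sigma$ with $\langle w,(1-h)y\rangle=0$. Then $f_0y=0$ by (\ref{spherical}), and so $(1-h)y=y$. Now apply (\ref{spherical}) to this $y$, to a new $w$ with $\langle w,y\rangle=1$, and to an arbitrary $x$. We get $f_0\Sigma=0$, contrary to (3).

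\emph{Step 2: $h$ is invertible.} Take the decompositions $W=W_{\rm inv}\oplus W_{\rm nil}$ and $W'=W'_{\rm inv}\oplus W'_{\rm nil}$ into the parts on which $h$, respectively $e_0$, is invertible and nilpotent. Since $h=f_0^\dagger f_0$ and $e_0=f_0f_0^\dagger$, the map $f_0$ respects them and restricts to an isomorphism $W_{\rm inv}\to W'_{\rm inv}$.

A suitable polynomial $\varphi$ in $e$ has as its linear part the projection onto $W'_{\rm inv}$ along $W'_{\rm nil}$. Proposition \ref{split} gives $\cL'=\cL_1*\cL_2$. The composite $\cL\to\cL'\to\cL_1$ has surjective linear part with kernel $W_{\rm nil}$. If this kernel were nonzero it would contain a nonzero spherical class, contradicting Step 1.

\emph{Step 3: $h=1$.} Now $f_0$ is injective with image $W'_{\rm inv}$. Apply Proposition \ref{split} again, with the same $\varphi$ and with $\cL_1=\cL$. By Lemma \ref{inert} and Proposition \ref{detect}, $e(\omega)$ is homologous to $\lambda\omega$ for some $\lambda\in\Q$. The quadratic parts give $e_0^2=\lambda e_0$. Hence $e_0=\lambda$ on $W'_{\rm inv}$ and $h=\lambda$. By Step 1, $\lambda=1$.
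\end{proof}

\begin{cor}\label{converse}
If $M$ is not monogenic, a rational equivalence $\dot M\to\dot N$ preserves the string bracket if and only if it extends to an orientation-preserving rational equivalence $M\to N$.
\end{cor}
\begin{proof}
An equivalence is nonzero on $\Sigma$. In condition (1) the space $\dot P$ must then be rationally contractible.
\end{proof}

\begin{example}
The intersection form alone does not suffice in Theorem \ref{main}. For $M=(S^2\times S^5)\#(S^3\times S^4)$ we have $\cL=L(x_1,x_2,x_3,x_4)$ with $|x_i|=i$, $d=0$ and $\omega=[x_1,x_4]+[x_2,x_3]$. The automorphism $x_4\mapsto x_4+[x_1,x_3]$, fixing the other generators, is the identity on $H_\bullet(\dot M)$. It changes $\omega$, so it does not preserve the bracket.
\end{example}

\begin{example}\label{abstract}
The abstract graded Lie algebra $\cH(\dot M)$ does not determine the rational cohomology ring of $M$. For a positive integer $c$, let $Y_c$ be a closed simply-connected $6$-manifold with $b_2=1$, $b_3=0$ and cubic form $cv^3$; it exists by \cite{Wall}. Put $M_c=\mathbb{CP}^3\#Y_c$. The cubic form $u^3+cv^3$ of $M_c$, taken up to equivalence and scaling, determines the field $\Q(\sqrt[3]c)$ when $c$ is prime. So distinct primes give distinct rational cohomology rings. We show that all the Lie algebras $\cH(\dot M_c)$ are isomorphic.

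The model of $\dot M_c$ is $T_1*T_2$, where $T_i=T(x_i,z_i)$, $|x_i|=1$ and $dz_i=x_i^2$. Its quadratic cycle is $\omega_1+c\,\omega_2$ with $\omega_i=[x_i,z_i]$. We have $B_i=\Lambda(x_i)\otimes\Q[\mu_i]$ with $|\mu_i|=4$. The graded space $\cH=\cH_1\oplus\cH_2\oplus\mathcal C$, decomposed as in (\ref{syllables}), does not depend on $c$. Moreover $D_\xi=D^1_\xi+c^{-1}D_\xi^2$, where $D^i_\xi$ is independent of $c$ and vanishes on the factor other than $T_i$. The spaces $\cH_i=\cH(\mathbb{CP}^2)$ lie in odd degrees, by the computation of the cyclic homology of truncated polynomial algebras \cite[Section 5.4]{Lod}; see also \cite{FTV}. Hence $\cH_1\oplus\cH_2$ is abelian.

Define the \emph{weight} on $B$ and on $\mathcal C$ to be the number of letters $\mu_2$. Give $\cH_1$ weight $0$. In $\cH_2$, give weight $k$ to degree $4k+1$ and weight $k+1$ to degree $4k+3$. Then $\tr:B\to\cH$ preserves weights, since $\tr\mu_2^k=0$ by parity.

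If $\xi$ has weight $p$, then $D_\xi^1$ and $D_\xi^2$ act on $B$ with weights $p$ and $p-1$. For $\xi\in\mathcal C$ this follows from Lemma \ref{formal}(1),(3) and the equality $\Theta_{x_i}(x_i)=0$, which holds for degree reasons. For $\xi\in\cH_i$, the derivation $D^i_\xi$ kills $\mu_i$ and sends $x_i$ into $(B_i)_{|\xi|-3}$, which gives the same conclusion. Since $\mathcal C\subset\tr B$, multiplication by $c^p$ in weight $p$ is an isomorphism of Lie algebras $\cH(\dot M_1)\to\cH(\dot M_c)$.
\end{example}

\begin{rem}
Both assumptions attached to condition (3) are needed. For $M=\mathbb{CP}^2$ the bracket vanishes by parity, so every self-map of $\dot M=S^2$ preserves it.

It is also not enough for $f$ to be nonzero in homology. Take $M=M_1$ as above and $N=S^2\times S^4$. Let $f$ send $z_1$ to the generator of $S^4$ and the other generators to zero. Then $f_*$ kills $\tr B$, which contains $[\cH,\cH]$, and its image is abelian. So $f_*$ preserves the bracket.
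\end{rem}

\section{Manifolds with arbitrary fundamental group}
From now on $M$ is a closed connected oriented $n$-manifold with $\pi=\pi_1(M)\neq1$. Let $X=\dot M$ be the complement of an open disc, with base point on the boundary sphere $S$. We regard $\pi_{n-1}(X)\otimes\Q$ as a subspace of $B_q$, on which $\pi$ acts by conjugation. Let $\mu$ be the class of $S$ and put $\mu_\gamma=\gamma\mu\gamma^{-1}$.

\subsection{The duality}
A dg bimodule $E$ defines, by conjugation, a local system of complexes on $X$. Its homology and cohomology are the Hochschild homology and cohomology of $T$ with coefficients in $E$, naturally in the pointed space $X$; see \cite{Malm}. As $T$ is free, the Hochschild complexes may be replaced by the cones of $\beta$ and of the map $E\to\Der(T,E)$ given by inner derivations. Thus
\[H_j(\Form(T,E))=H_{j+1}(X,*;E),\qquad H_j(\Der(T,E))=H^{1-j}(X,*;E).\]
Here $\beta$ is the boundary map, and evaluation on $\mu$ is restriction to $(S,*)$.

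Divide $S$ into hemispheres $S_\pm$ whose common boundary contains the base point. Lefschetz duality $H^i(X,S_+;E)\cong H_{n-i}(X,S_-;E)$ takes restriction to $(S_-,\partial S_-)$ to the boundary map. After normalizing signs, it is therefore a duality for $\mu$ in the sense of Definition \ref{duality}.

We take the resulting bracket as the string bracket of $X$. This is the recipe of \cite{CS}: mark both families of loops, intersect and compose them, and erase the mark. The intersection is expressed through Poincar\'e duality, as in \cite{Malm}.

\subsection{Central cyclic powers}
Call $M$ a \emph{rational space form} if its universal cover $\tilde M$ is a closed odd-dimensional rational homology sphere. This depends only on $n$ and the homotopy type of $X$. We now use the notation of subsection \ref{inertsec} with $T''=\Q$.

\begin{lemma}\label{generic}
If $M$ is not a rational space form, then (I) and (II) hold. If moreover $c\in J^3$ and $[\tr c,-]=0$, then $\partial_t\bar c\in t^2A$.
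\end{lemma}
\begin{proof}
We have $B=\tilde B\rtimes\pi$ with $\tilde B=H_\bullet(\Omega\tilde X)$. Filter $\tilde B$ by powers of the ideal generated by the $\mu_\gamma$. For (I) it suffices to show that the associated graded algebra is $H_\bullet(\Omega\tilde M)*T(\mu_\gamma:\gamma\in\pi)$.

If $\pi$ is infinite, $\tilde M$ has no cohomology in degrees $\geq n$ with any coefficients. The pair $(\tilde M,\tilde X)$ is $(n-1)$-connected, so $\tilde X\to\tilde M$ has a homotopy section. Together with the boundary spheres it gives a homology equivalence $\tilde M\vee\bigvee_\pi S^{n-1}\to\tilde X$, and (I) follows. Since $A$ is graded by $\pi$, all but finitely many $x\in\pi$ satisfy (II).

If $\pi$ is finite, $\tilde M$ is not monogenic. Indeed, suppose that its cohomology is $\Q[a]/(a^{s+1})$ with $|a|$ even. A nontrivial deck transformation sends $a$ to $\pm a$ and fixes $a^s$. Its Lefschetz number is then $s+1$ or $1$, which is impossible. Now $\tilde X$ is the wedge of the once-punctured $\tilde M$ and the spheres $\mu_\gamma$, $\gamma\neq1$, and the top cell of $\tilde M$ has attaching class $\sum_\gamma\mu_\gamma$. Both conditions follow as in Lemma \ref{inert}, applied to $\tilde M$.

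For the last assertion write $u=\partial_t\bar c=\sum u_0tu_1tu_2$. Choose $F$ containing $1$ and all the $u_i$, and choose $x$ as in (II). We have $\tr D_{\tr c}(x\mu^3)=0$. By Lemma \ref{leading}, the cyclic word of $[u,x]t^3$ vanishes. By (\ref{marker}),
\[\sum\pm u_2x\otimes1\otimes1\otimes u_0\otimes u_1=\sum xu_0\otimes u_1\otimes u_2\otimes1\otimes1.\]
Reducing the last two factors modulo $\Q(1\otimes1)$ gives $u\in t^2A$.
\end{proof}

If $M$ is a rational space form, $\tilde X$ is rationally a wedge of $(n-1)$-spheres. Then $B=T(V)\rtimes\pi$, where $V$ is spanned by the $\mu_\gamma$ with the single relation $\sum\mu_\gamma=0$. We write $\gamma\cdot y$ for the action of $\pi$ on $V$.

\begin{lemma}\label{spaceform}
Let $M$ be a rational space form with $|\pi|\geq3$. Let $y\in V$ be such that $y$ and $\gamma\cdot y$ are linearly independent for each $\gamma\neq1$. If $[\tr y^{k+1},-]=0$ for all even $k$, then $y$ is a multiple of some $\mu_\gamma$.
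\end{lemma}
\begin{proof}
The space $\mathbb L\tilde X$ is a regular $\pi$-cover of a component of $\mathbb LX$. So the $\pi$-coinvariants of $T(V)_\natural$ embed in $\cH(X)$. Thus a tensor $b\in V^{\otimes l}$ has $\tr b=0$ if and only if $\Sym b=0$, where $\Sym$ is the sum over all signed rotations and all $\pi$-translates.

Fix a nonzero linear form $\alpha$ on $V$ with $\alpha(y)=0$. We evaluate linear forms on tensors without signs. Given $l\geq2$, for all large $k$ there is a linear form $\zeta$ on $V^{\otimes k}$ such that
\begin{equation}\label{cut}
(\alpha\otimes1^{\otimes(l-2)}\otimes\alpha\otimes\zeta)\Sym(cy^k)=(\alpha\otimes1^{\otimes(l-2)}\otimes\alpha)\,c\qquad(c\in V^{\otimes l}).
\end{equation}
Indeed, take a tensor product of forms equal to $1$ on $y$, such that each $\gamma\cdot y$ with $\gamma\neq1$ is killed by more than $l$ of them. Then the nontrivial translates contribute nothing. For $k>l$, a nontrivial rotation puts a letter $y$ in position $1$ or $l$, so it contributes nothing either.

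Write $y=\sum\lambda_\gamma\mu_\gamma$. Choose a linear map $\Lambda:V\to V$ with $\Lambda\mu_\gamma\equiv\lambda_\gamma\mu_\gamma$ modulo $\Q y$. For even $k$, let $D_1$ be the derivation of $T(V)$ with $D_1v=[\Lambda v,y^k]$.

The classes $\Theta_\gamma$, $\gamma\in\pi$, have negative degree and so vanish on $B_0$. By Lemma \ref{formal}(3), $D_{\tr y^{k+1}}$ agrees on $B_0$ with $[u,-]$, where $u=(k+1)\sum\lambda_\gamma(\gamma^{-1}\cdot y)^k$. The difference $D_{\tr y^{k+1}}-[u,-]$ is therefore $\pi$-equivariant, and it sends $\mu$ to $[\mu,u]$. So on $T(V)$ it equals $(k+1)\sum_\gamma\gamma D_1\gamma^{-1}$.

Let $b\in V^{\otimes l}$ be invariant under $\pi$ and under signed rotations. The hypothesis now gives
\[0=\tr D_1b=l\,\tr(cy^k),\qquad c=(1^{\otimes(l-1)}\otimes\Lambda-\Lambda\otimes1^{\otimes(l-1)})\,b.\]
By (\ref{cut}), contraction of the first and last factors of $b$ with $\alpha\otimes\alpha\Lambda-\alpha\Lambda\otimes\alpha$ is zero. By rotation invariance the same holds for any two adjacent factors. Apply this to the second and third factors of $b=\Sym(v\,v_1v_2\,v\,y^{k'})$, where $\alpha(v)=1$ and $k'$ is large. By (\ref{cut}) again, $\alpha(v_1)\,\alpha\Lambda(v_2)=\alpha\Lambda(v_1)\,\alpha(v_2)$ for all $v_1,v_2$. So $\alpha\Lambda$ is a multiple of $\alpha$.

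In other words, $\lambda$ is constant on the support of every function $\alpha$ on $\pi$ with $\sum\alpha_\gamma=\sum\lambda_\gamma\alpha_\gamma=0$. If $\lambda$ took three distinct values $a,b,c$, the function $(b-c,c-a,a-b)$ on three corresponding points would violate this. If $\lambda$ took two distinct values twice each, so would the function $(1,-1,1,-1)$. Hence $\lambda$ is constant away from one point, which proves the lemma.
\end{proof}

\subsection{Homotopy equivalences}

\begin{theorem}\label{nsc}
Let $M$ and $N$ be closed connected oriented manifolds of dimension $n\geq3$ which are not simply-connected. A homotopy equivalence $f:\dot M\to\dot N$ preserves the string bracket if and only if $f_*\mu_M$ and $\mu_N$ lie in the same $\pi_1$-orbit of $\pi_{n-1}(\dot N)\otimes\Q$.
\end{theorem}
\begin{proof}
Make $f$ pointed and use it to identify the two spaces. One dga $T$ then carries dualities $\iota$ and $\iota'$ for $\mu=\mu_M$ and $\mu'=\mu_N$. By a free homotopy of $f$ we may replace $\mu'$ by any of its $\pi$-translates.

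Suppose that $\mu'=\mu$. The two boundary spheres become homotopic in the fibrewise rationalization $Y$ of $X$ over $B\pi$. The map $X\to Y$ induces a quasi-isomorphism on rational chains of based loops, so both dualities may be computed on $Y$. Since $H_n(Y)=0$, a relative fundamental class is determined by its boundary. Hence $\iota=\iota'$ and the brackets agree.

Conversely, suppose that the brackets agree. Then $[\tr\mu'^{\,k+1},-]=0$ for all even $k$. It is enough to prove two statements:
\begin{itemize}
\item[(a)] $\mu'$ is a multiple of some $\mu_\gamma$;
\item[(b)] $[\tr a,-]\neq0$ for some $a\in B$.
\end{itemize}
Indeed, by (a) we may assume that $\mu'=\lambda\mu$. Lemma \ref{formal}(1) gives $\Theta_a=\lambda\Theta'_a$, so $[\tr a,-]=\lambda[\tr a,-]'$. By (b), $\lambda=1$.

\emph{Case 1: $M$ is not a rational space form.} For $\gamma\neq1$ we have $\partial_t(\gamma t^3)=\gamma t^2+t\gamma t+t^2\gamma\notin t^2A$. So (b) follows from Lemma \ref{generic}.

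We next show that $\mu'\in J$. By Proposition \ref{detect}, the class $g=\theta'_\mu(\mu)$ lies in $J_q=B_0\mu B_0$. Write $g=\kappa\mu+\sum a_i\mu b_i$ with $\kappa,a_i,b_i\in B_0=\Q\pi$ and $\varepsilon(b_i)=0$. By Lemma \ref{formal}(2),
\[\theta'_\mu=\theta_g=\kappa\,\theta_\mu+\sum a_i\mu\,\theta_{b_i},\]
and $\theta_\mu$ is the inclusion $T_+\to T$. Thus $\theta'_\mu(b)\equiv\kappa b$ modulo $J$ for all $b\in B_+$.

We claim that $\kappa\neq0$. Take the bimodule $E=\Q$. By naturality,
\[\iota(\varepsilon\theta_{\mu'})=1\,\delta\mu'=\iota'(\varepsilon\theta'_{\mu'})=0.\]
The complex $\Der(T,\Q)$ vanishes in positive degrees, so a cycle representing $\theta_{\mu'}$ maps $T_+$ into $T_+$. The composite $\theta'_\mu\theta_{\mu'}$ is therefore defined. It fixes $\mu$, so it equals $\theta_\mu$. Hence $\theta'_\mu(B_+)$ contains $B_+$, which is not contained in $J$. This proves the claim.

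Now $\theta'_\mu(\mu')=\mu$ gives $\kappa\mu'=0$ in $A$. The algebra $A$ is graded by $\pi$ and $\mu'$ lies in the identity component. So $\mu'\in J$, and $\mu'=\sum\lambda_\gamma\mu_\gamma$ for some $\lambda_\gamma\in\Q$.

Put $y=\sum\lambda_\gamma\gamma t\gamma^{-1}$. By Lemma \ref{generic},
\[\partial_t(y^3)=3\sum\lambda_\gamma(\gamma^{-1}y\gamma)^2\in t^2A.\]
The left side is a quadratic tensor in the free variables $\gamma t\gamma^{-1}$, so it is a multiple of $t^2$ and has rank at most one. The conjugates of $y$ are linearly independent, by (I) for $N$. The rank therefore equals the number of nonzero $\lambda_\gamma$. This proves (a).

\emph{Case 2: $M$ is a rational space form.} If $|\pi|=2$, both boundary spheres generate $H_{n-1}(\tilde X;\Z)=\Z$. So $\mu'=\pm\mu$, and $-\mu$ is the nontrivial translate of $\mu$. The theorem follows directly.

Let $|\pi|\geq3$. The only linear relation among the translates of $\mu'$ is that their sum vanishes. So Lemma \ref{spaceform} applies to $\mu'$ and gives (a). Since $\dim V\geq2$, a generic $y\in V$ is independent of each of its nontrivial translates and is not a multiple of any $\mu_\gamma$. The same lemma then gives (b).
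\end{proof}

\begin{cor}
In Theorem \ref{nsc}, suppose that $\pi_{n-1}(\dot N)$ is torsion-free, as it is when $n=3$ or $N$ is aspherical. Then $f$ preserves the string bracket if and only if it is homotopic to an orientation-preserving homotopy equivalence of pairs $(\dot M,\partial\dot M)\to(\dot N,\partial\dot N)$.
\end{cor}
\begin{proof}
Under this assumption, the condition in Theorem \ref{nsc} says that $f|_{\partial\dot M}$ is freely homotopic to a degree one map onto $\partial\dot N$.
\end{proof}

\begin{rem}
Two questions remain open here. For nontrivial fundamental groups we have treated only homotopy equivalences, and we do not classify all maps which preserve the bracket. We also do not know whether the quasi-isomorphism type of the dgla $T_\natural$ determines the rational homotopy type of a simply-connected non-monogenic $M$. By Example \ref{abstract}, its homology does not.
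\end{rem}

\end{document}
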